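\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\clsp}{\overline{span}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\bpp}{B_P\rtimes_{\tau,E}P}
\newcommand{\under}{\backslash}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Hh}{{\mathcal H}}
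\newcommand{\Kk}{{\mathcal K}}
\begin{document}

\title[The vacuum state and faithful representations]{The Vacuum State and
Faithful Representations\\ of Twisted Semigroup Crossed Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A product system $E$ over a quasi-lattice ordered semigroup $P$ determines a
twisted crossed product $\bpp$. Fowler and Raeburn characterised its faithful
representations under an amenability hypothesis and a spanning hypothesis. We
give a short proof of their theorem, in which the given representation is used
only to estimate one linear functional, the vacuum state. The proof constructs
no expectation on the range of the representation, and does not need the
spanning hypothesis.
\end{abstract}
\maketitle

Uniqueness theorems for $C^*$-algebras generated by isometries go back to
Coburn \cite{coburn}, and are traditionally proved by one of two methods. The
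older one uses a wandering vector, as in the Wold decomposition, to find the
regular representation inside the given one. Over a general semigroup a
faithful representation need not have a wandering vector, and one turns instead
to the method of Cuntz \cite{cuntz}. There one implements a conditional
expectation in the given representation, by finding projections which remove
the off-diagonal terms of a finite sum and preserve the norm of its diagonal.

Laca and Raeburn \cite{lacarae} applied the second method to Nica's
quasi-lattice ordered groups \cite{nica}, and Fowler and Raeburn extended their
argument to the crossed product $\bpp$ twisted by a product system $E$
\cite[Theorem~5.1]{fowrae}. That theorem has since been carried over to Hilbert
bimodules by Fowler \cite[Theorem~7.2]{fow2} and Fletcher \cite{fletcher}, and
to $C^*$-precategories over right LCM semigroups by Kwa\'sniewski and Larsen
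\cite{kl1,kl2}. These later treatments also work with an expectation on the
range of the representation. For the trivial product system there is in
addition an approach through partial actions and topological freeness; see
\cite[\S6]{elq} and \cite[\S5]{lacaseh}.

Here we prove the theorem of Fowler and Raeburn by a variant of the older
method. Their condition on a representation $\pi$ is that it should kill no
member of a certain family of projections $q$. We observe that every polynomial
$b$ in the generators is compressed to a scalar by one of these projections,
and that the scalar is the vacuum expectation of $b$. It follows at once that
$\pi$ weakly contains the regular representation $\lambda$. It then remains to
show that the canonical expectation factors through $\lambda$, and there the
off-diagonal terms cause no trouble, because $\lambda$ acts on a graded Hilbert
space. Thus we never have to remove off-diagonal terms and preserve a norm with
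the same projection. This dispenses with the longest step of the original proof
\cite[Proposition~5.5]{fowrae}, and with the commutation lemma and the normal
representations of the algebras $\Bb(E_s)$ on which it depends. Nor do we need
to put monomials in Wick order, so the spanning hypothesis of \cite{fowrae} can
be omitted.

Several of the ingredients are borrowed. Compression to a scalar is an instance
of the excision of states studied in \cite{aap}; for the trivial product
system, our use of it corresponds to the familiar fact that the vacuum
character has a dense orbit and trivial isotropy (compare \cite[\S6]{elq}). The
partition of the identity in Proposition~\ref{prop:diagonal} comes from
\cite[Lemma~1.4]{lacarae}, and that proposition is a shortened form of the norm
calculation in \cite[Proposition~5.4]{fowrae}, written in terms of a standard
isometry which is also used in \cite{fletcher}. The thresholds in
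Lemma~\ref{lemma:threshold} are generators of Li's constructible right ideals
\cite{li}, which are used to organise monomials for general product systems in
\cite{kp,kls}.

In \S\ref{section:setup} we recall the objects which occur in the statement of
the theorem. Their constructions are all that we take from \cite{fowrae}. The
proof, which consists of one lemma and two propositions, is in
\S\ref{section:main}. In \S\ref{section:amenability} we record what the proof
gives without amenability, and exhibit an amenable system for which the
spanning hypothesis fails.

\section{Product Systems and their Crossed Products}\label{section:setup}

Throughout, $(G,P)$ is a quasi-lattice ordered group. We use only the following
properties: $P$ is a subsemigroup of the group $G$ with $P\cap P^{-1}=\{e\}$,
and, in the order defined by $s\le t\iff s^{-1}t\in P$, any $s,t\in P$ with a
common upper bound have a least one $s\vee t$. We adjoin to $P$ a largest
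element $\infty$, so that all joins exist, and agree that
$s\infty=s^{-1}\infty=\infty$. For $s\in P$ and $c\in P\cup\{\infty\}$ we write
$s\under c:=s^{-1}(s\vee c)$. Then
\begin{equation}\label{eq:under}
c\le st\iff s\under c\le t\qquad\text{for $t\in P$.}
\end{equation}
Let $1_c$ be the characteristic function of $\{t\in P:t\ge c\}$, so that
$1_\infty=0$ and $1_c1_d=1_{c\vee d}$. The closed span of these functions is a
unital $C^*$-subalgebra $B_P$ of $\ell^\infty(P)$. The semigroup $P$ acts on it
by translation: $\tau_s(f)$ takes the value $f(t)$ at $st$ and vanishes off
$sP$. In particular, $\tau_s(1_c)=1_{sc}$.

A \emph{product system} over $P$ is a disjoint union $E$ of nonzero Hilbert
spaces $E_s$ ($s\in P$), with $\dim E_e=1$, and with an associative
multiplication which induces unitaries $E_s\otimes E_t\to E_{st}$. A
\emph{representation} of $E$ on a nonzero Hilbert space $\Hh$ is a
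multiplicative map $\phi:E\to\Bb(\Hh)$ such that
\begin{equation}\label{eq:ip}
\phi(v)^*\phi(u)=\ip uv I\qquad\text{for $u,v$ in the same fibre.}
\end{equation}
This forces $\phi$ to be linear and isometric on each fibre. By rescaling a
unit vector in $E_e$ we obtain a unit vector $\Omega$ with $\Omega^2=\Omega$.
An idempotent isometry is the identity, so $\Omega$ is a two-sided unit for $E$
and $\phi(\Omega)=I$. We write
\[
\alpha^\phi_s(T):=\sum_u\phi(u)T\phi(u)^*\qquad\text{for $T\in\Bb(\Hh)$,}
\]
where $u$ runs through an orthonormal basis of $E_s$ and the sum converges
strongly.

A \emph{covariant pair} $(\sigma,\phi)$ consists of a unital representation
$\sigma$ of $B_P$ and a representation $\phi$ of $E$ on the same space, with
$\sigma\circ\tau_s=\alpha_s^\phi\circ\sigma$ for all $s\in P$. By its
definition \cite[Definition~2.1]{fowrae}, the crossed product $B:=\bpp$ can be
realised on a Hilbert space $\Kk$ as the $C^*$-algebra generated by a covariant
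pair $(i_{B_P},i_E)$, and for every covariant pair $(\sigma,\phi)$ there is a
representation $\sigma\times\phi$ of $B$ which carries $(i_{B_P},i_E)$ to
$(\sigma,\phi)$. A representation $\phi$ of $E$ is called \emph{covariant} if
the projections $\alpha^\phi_s(I)$ multiply in the same way as the functions
$1_s$. It then belongs to a covariant pair $(\pi_\phi,\phi)$, in which
$\pi_\phi(1_s)=\alpha_s^\phi(I)$.

We fix such a realisation of $B$, and abbreviate $i_E$ to $i$ and $i_{B_P}(f)$
to $f$. Covariance then reads
\begin{equation}\label{eq:cov}
\tau_s(f)=\sum_u i(u)\,f\,i(u)^*\qquad\text{for $f\in B_P$ and $s\in P$.}
\end{equation}
Multiplying on the right by $i(v)$, where $v\in E_s$, gives
$\tau_s(f)i(v)=i(v)f$. Since $\tau_s(1)=1_s$ and
$\tau_s(1_{s\under c})=1_c1_s$, we deduce that
\begin{equation}\label{eq:commute}
1_s\,i(v)=i(v)\quad\text{and}\quad 1_c\,i(v)=i(v)\,1_{s\under c}
\qquad\text{for $v\in E_s$.}
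\end{equation}

The \emph{regular representation} acts on $S(E):=\bigoplus_{t\in P}E_t$. Put
$l(v)w:=vw$ for $v,w\in E$, and let $\pi_l(f)$ act on $E_t$ as the scalar
$f(t)$. If $v\in E_s$, then $l(v)^*$ vanishes on $E_t$ for $t\notin sP$, and
\begin{equation}\label{eq:adjoint}
l(v)^*(uy)=\ip uv y\qquad\text{for $u\in E_s$ and $y\in E$.}
\end{equation}
Hence $l$ is a representation of $E$, and $\alpha^l_s(\pi_l(f))$ acts as $f(t)$
on $E_{st}$ and as zero on the remaining fibres. So $(\pi_l,l)$ is a covariant
pair, and we set $\lambda:=\pi_l\times l$.

\begin{definition}
A \emph{monomial} is a finite product of operators of the form $1_s$, $i(v)$
and $i(v)^*$, where $s\in P$ and $v\in E_s$. These factors have degrees $e$,
$s$ and $s^{-1}$ respectively, and the \emph{degree} of a product is the
product in $G$ of the degrees of its factors. A \emph{defect projection} is a
finite, possibly empty, product of projections $1-1_s$ with
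$s\in P\setminus\{e\}$.
\end{definition}

Scalars are monomials, since $i(E_e)=\CC1$, so the finite sums of monomials
form a dense $*$-subalgebra $B_0$ of $B$. If $m$ is a monomial of degree $g$,
then
\begin{equation}\label{eq:graded}
\lambda(m)E_t\subseteq E_{gt}\qquad\text{for $t\in P$,}
\end{equation}
where $E_h:=\{0\}$ for $h\notin P$. Thus $i(\lambda(m)w)$ makes sense for every
$w\in E$, with $i(0)=0$. Note also that $\lambda(q)\Omega=\Omega$ for every
defect projection $q$.

Finally, let $\Phi:=(\id\otimes\rho)\circ\delta$, where $\delta$ is the dual
coaction of $G$ on $B$ and $\rho$ is the canonical trace on $C^*(G)$. In other
words, $\Phi$ is the linear contraction on $B$ which fixes the monomials of
degree $e$ and kills all the others. As in \cite[\S5]{fowrae}, the system
$(B_P,P,\tau,E)$ is \emph{amenable} if $\Phi(b^*b)=0$ only when $b=0$.

\section{The Faithfulness Theorem}\label{section:main}

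The second assertion below is \cite[Theorem~5.1]{fowrae} with the spanning
hypothesis deleted.

\begin{theorem}\label{theorem:main}
Suppose $E$ is a product system over the positive cone of a quasi-lattice
ordered group $(G,P)$, and that $(B_P,P,\tau,E)$ is amenable. Then a
representation $\pi$ of $\bpp$ is faithful precisely when $\pi(q)\ne0$ for
every defect projection $q$. In particular, for a covariant representation
$\phi$ of $E$, faithfulness of $\pi_\phi\times\phi$ is equivalent to
\[
\prod_{k=1}^n\bigl(I-\alpha^\phi_{s_k}(I)\bigr)\ne0
\qquad\text{for all $s_1,\dots,s_n\in P\setminus\{e\}$.}
\]
\end{theorem}

The displayed products are the images of the defect projections under
$\pi_\phi\times\phi$, so it is enough to prove the first assertion. The
condition is necessary because $\lambda(q)\Omega=\Omega$, so that $q\neq0$ in
$B$. For sufficiency, we shall show that the condition implies
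$\ker\pi\subseteq\ker\lambda$ (Proposition~\ref{prop:vacuum}), and that $\Phi$
vanishes on $\ker\lambda$ (Proposition~\ref{prop:diagonal}). Together with
amenability, these give
\[
\pi(b)=0\ \Longrightarrow\ \lambda(b^*b)=0\ \Longrightarrow\ \Phi(b^*b)=0
\ \Longrightarrow\ b=0.
\]
Both propositions rest on the next lemma, which says that a monomial is
supported on some $1_c$, and acts there as it does in the regular
representation.

\begin{lemma}\label{lemma:threshold}
Every monomial $m$ has a \emph{threshold}: an element $c\in P\cup\{\infty\}$
such that

\textup{(1)} $m=m1_c$, and

\textup{(2)} $m\,i(w)=i(\lambda(m)w)$ whenever $w\in E_t$ and $t\ge c$.
\end{lemma}

\begin{proof}
The empty product has threshold $e$. We suppose that $m$ has threshold $c$, and
append one factor on the right. Let $s\in P$ and $v\in E_s$.

The monomial $m1_s$ has threshold $c\vee s$. Indeed, $m1_s=m1_{c\vee s}$, and
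for $w\in E_t$ with $t\ge s$ we have $1_s\,i(w)=i(w)$ and $\lambda(1_s)w=w$.

The monomial $m\,i(v)$ has threshold $s\under c$. Indeed,
$m\,i(v)=m1_c\,i(v)=m\,i(v)1_{s\under c}$ by \eqref{eq:commute}. If $w\in E_t$
and $t\ge s\under c$, then $st\ge c$, so we can apply (2) for $m$ to the vector
$vw$.

The monomial $m\,i(v)^*$ has threshold $sc$. Since $s\under(sc)=c$, taking
adjoints in \eqref{eq:commute} gives
$m\,i(v)^*=m1_c\,i(v)^*=m\,i(v)^*1_{sc}$. If $t\ge sc$, then $t=sr$ with
$r\ge c$, and by linearity and continuity it suffices to check (2) when $w=uy$
with $u\in E_s$ and $y\in E_r$. By \eqref{eq:ip} and \eqref{eq:adjoint},
\[
m\,i(v)^*i(uy)=\ip uv\,m\,i(y)=\ip uv\,i(\lambda(m)y)
=i\bigl(\lambda(m)l(v)^*(uy)\bigr).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:vacuum}
Suppose $\pi$ is a representation of $B$ which kills no defect projection. Then
$\ker\pi\subseteq\ker\lambda$.
\end{prop}

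\begin{proof}
Let $m$ be a monomial with threshold $c$. If $c\ne e$, then $m(1-1_c)=0$. If
$c=e$, then taking $w=\Omega$ in Lemma~\ref{lemma:threshold} shows that
$m\in i(E_s)$ for some $s\in P$; so either $s=e$ and $m$ is a scalar, or
$s\ne e$ and $(1-1_s)m=0$. In each case there is a defect projection $q$ with
$qmq\in\CC q$.

Given $b\in B_0$, we multiply together the projections obtained for its
summands, and get a defect projection $q$ with $qbq\in\CC q$. Because
$\lambda(q)\Omega=\Omega$, we must have
\[
qbq=\omega(b)q,\qquad\text{where }\omega(b):=\ip{\lambda(b)\Omega}{\Omega}.
\]
Since $\pi(q)$ is a nonzero projection, it follows that
$\abs{\omega(b)}\le\norm{\pi(b)}$, and by continuity this holds for all
$b\in B$. So if $\pi(b)=0$, then
$\ip{\lambda(b)w}{v}=\omega(i(v)^*b\,i(w))=0$ for all $v,w\in E$, and
$\lambda(b)=0$.
\end{proof}

\begin{prop}\label{prop:diagonal}
For every $b\in B$ we have $\norm{\Phi(b)}\le\norm{\lambda(b)}$.
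\end{prop}

\begin{proof}
By continuity we may suppose that $b$ is a finite sum of nonzero monomials.
Choose a threshold for each; these lie in $P$. Let $F$ be the finite set
consisting of $e$ and all joins of these thresholds other than $\infty$. For
$a\in F$ put
\[
q_a:=\prod_{c\in F,\ c\not\le a}(1-1_{a\under c}).
\]
By \eqref{eq:under}, $\tau_a(q_a)$ is the characteristic function of the set of
$t\in P$ for which $a$ is the largest element of $\{c\in F:c\le t\}$. For every
$t$ there is such a largest element, namely the join, so the projections
$\tau_a(q_a)$ are mutually orthogonal and sum to $1$. By \eqref{eq:ip} and
\eqref{eq:cov}, the map $w\otimes\xi\mapsto i(w)\xi$ is an isometry of
$E_a\otimes q_a\Kk$ onto $\tau_a(q_a)\Kk$. These isometries therefore combine
to give a unitary
\[
W:\bigoplus_{a\in F}E_a\otimes q_a\Kk\to\Kk .
\]

Let $m$ be a summand of $b$, with threshold $c\in F$. Then
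\[
m\,i(w)q_a=i(\lambda(m)w)q_a\qquad\text{for $a\in F$ and $w\in E_a$.}
\]
When $c\le a$, this follows from Lemma~\ref{lemma:threshold}(2). Otherwise both
sides vanish, because $m=m1_c$, $1_c\,i(w)q_a=i(w)1_{a\under c}\,q_a=0$ and
$\lambda(1_c)w=0$. Adding these equations over the summands of degree $e$, and
using \eqref{eq:graded}, gives
\[
\Phi(b)\,i(w)q_a=i(T_aw)q_a,
\]
where $T_a$ is the compression of $\lambda(b)$ to $E_a$. Thus
$W^*\Phi(b)W=\bigoplus_{a\in F}T_a\otimes I$, which has norm at most
$\norm{\lambda(b)}$.
\end{proof}

This completes the proof of Theorem~\ref{theorem:main}.

\section{Amenability and the Spanning Hypothesis}\label{section:amenability}

Neither proposition uses amenability, so they give information about every
system. The last assertion of the following corollary was proved in
\cite[Corollary~5.8]{fowrae} under the spanning hypothesis
\begin{equation}\label{eq:spanning}
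B=\clsp\{i(u)\,1_r\,i(z)^*:u,z\in E,\ r\in P\}.
\end{equation}

\begin{cor}
Suppose $E$ is any product system over $P$. Then $\ker\lambda$ is the largest
closed ideal of $B$ which contains no defect projection, and
\[
\ker\lambda=\{b\in B:\Phi(b^*b)=0\}.
\]
In particular, the system is amenable exactly when $\lambda$ is faithful.
\end{cor}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:vacuum} and the equation
$\lambda(q)\Omega=\Omega$. If $\lambda(b)=0$, then $\Phi(b^*b)=0$ by
Proposition~\ref{prop:diagonal}. For the converse, \eqref{eq:graded} and
continuity give $\norm{\lambda(b)w}^2=\ip{\lambda(\Phi(b^*b))w}{w}$ for all
$b\in B$ and $w\in E$.
\end{proof}

To see that \eqref{eq:spanning} is a real restriction, we use a product system
considered by Fowler \cite[Example~1.3]{fow1}.

\begin{example}
Take $(G,P)=(\ZZ^2,\NN^2)$, let $\Ee$ be an infinite-dimensional Hilbert space,
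and let $E_{(j,k)}$ be a copy of $\Ee^{\otimes(j+k)}$, with the tensor product
as multiplication. Here $\Phi$ is given by averaging over an action of $\TT^2$,
so the system is amenable and Theorem~\ref{theorem:main} applies.

Put $s=(1,0)$ and $t=(0,1)$, and consider the block from $E_t$ to $E_s$ of an
operator on $S(E)$. For $l(u)\pi_l(1_r)l(z)^*$ this block is zero unless
$z\in E_t$, and then it factors through the one-dimensional space $E_{(0,0)}$.
So \eqref{eq:spanning} would make this block compact for every operator in
$\lambda(B)$. But if $v\in E_t$ and $w\in E_s$ are copies of the same unit
vector of $\Ee$, then $l(v)^*l(w)$ maps $E_t$ unitarily onto $E_s$. Hence
\eqref{eq:spanning} fails.
\end{example}

\begin{remark}
The uniqueness theorem of \cite{kl1} also covers algebras of Doplicher--Roberts
type, which are built from all the bounded operators between fibres. The
removal of \eqref{eq:spanning} may well be obtainable from that theory too; our
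main point is the brevity of the argument in \S\ref{section:main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{aap} C.~A. Akemann, J.~Anderson and G.~K. Pedersen, \emph{Excising
states of $C^*$-algebras}, Canad. J. Math. \textbf{38} (1986), 1239--1260.

\bibitem{coburn} L.~A. Coburn, \emph{The $C^*$-algebra generated by an
isometry}, Bull. Amer. Math. Soc. \textbf{73} (1967), 722--726.

\bibitem{cuntz} J.~Cuntz, \emph{Simple $C^*$-algebras generated by isometries},
Comm. Math. Phys. \textbf{57} (1977), 173--185.

\bibitem{elq} R.~Exel, M.~Laca and J.~Quigg, \emph{Partial dynamical systems
and $C^*$-algebras generated by partial isometries}, J. Operator Theory
\textbf{47} (2002), 169--186.

\bibitem{fletcher} J.~Fletcher, \emph{A uniqueness theorem for the
Nica--Toeplitz algebra of a compactly aligned product system},
arXiv:1705.00775.

\bibitem{fow1} N.~J. Fowler, \emph{Compactly-aligned discrete product systems,
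and generalizations of $\mathcal O_\infty$}, Internat. J. Math. \textbf{10}
(1999), 721--738; arXiv:math/9809181.

\bibitem{fow2} N.~J. Fowler, \emph{Discrete product systems of Hilbert
bimodules}, Pacific J. Math. \textbf{204} (2002), 335--375.

\bibitem{fowrae} N.~Fowler and I.~Raeburn, \emph{Discrete product systems and
twisted crossed products by semigroups}, J. Funct. Anal. \textbf{155} (1998),
171--204; arXiv:funct-an/9705001.

\bibitem{kp} E.~T.~A. Kakariadis and I.~A. Paraskevas, \emph{On Fock covariance
for product systems and the reduced Hao--Ng isomorphism problem by discrete
actions}, arXiv:2403.19764.

\bibitem{kls} E.~G. Katsoulis, M.~Laca and C.~F. Sehnem, \emph{On Toeplitz
algebras of product systems}, arXiv:2409.12458.

\bibitem{kl1} B.~K. Kwa\'sniewski and N.~S. Larsen, \emph{Nica--Toeplitz
algebras associated with right tensor $C^*$-precategories over right LCM
semigroups}, arXiv:1611.08525.

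\bibitem{kl2} B.~K. Kwa\'sniewski and N.~S. Larsen, \emph{Nica--Toeplitz
algebras associated with product systems over right LCM semigroups},
arXiv:1706.04951.

\bibitem{lacarae} M.~Laca and I.~Raeburn, \emph{Semigroup crossed products and
the Toeplitz algebras of nonabelian groups}, J. Funct. Anal. \textbf{139}
(1996), 415--440.

\bibitem{lacaseh} M.~Laca and C.~F. Sehnem, \emph{Toeplitz algebras of
semigroups}, arXiv:2101.06822.

\bibitem{li} X.~Li, \emph{Semigroup $C^*$-algebras and amenability of
semigroups}, J. Funct. Anal. \textbf{262} (2012), 4302--4340.

\bibitem{nica} A.~Nica, \emph{$C^*$-algebras generated by isometries and
Wiener--Hopf operators}, J. Operator Theory \textbf{27} (1992), 17--52.

\end{thebibliography}
\end{document}
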